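\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sub}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title[A conservation law for substitutes]{A conservation law for substitutes, with an application to the aggregation of indivisible choices}
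\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which quasilinear substitutes preferences over divisible goods are limits of substitutes preferences over indivisible goods. In dual terms, we characterize the closure of the polyhedral convex submodular functions. A convex submodular function lies in this closure if and only if its cross-price effects can be assigned rates of substitution whose logarithms satisfy a conservation law. The law imposes no restriction for two goods, and it follows from the law of aggregate demand. With three or more goods it fails on an open dense set, and it already fails for a quadratic cost on a polytope. We apply the result to aggregation. Every population of substitutes agents with finite menus obeys the law. Conversely, a smooth supply system that obeys it with strict inequalities is, on any compact box of prices, exactly the mean supply of a population of substitutes agents who choose integer bundles.
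\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A divisible good is usually thought of as an indivisible good whose unit has become small. For convexity this interpretation is harmless, since every convex profit function is a limit of profit functions generated by finite menus. One expects the same of substitutability. In both the discrete and the divisible theory, goods are substitutes when the indirect objective is submodular in prices \citep{AusubelMilgrom2002,MilgromStrulovici2009}, and this condition makes no reference to units.

\citet{GHS2026} call the condition \emph{dual submodularity}. They identify it with an exchange property of the cost function and use it to run deferred acceptance on divisible masses. They also show that it is weaker than $M^\natural$-convexity, the continuous form of the gross-substitutes condition of \citet{KelsoCrawford1982}. Their separating example, however, becomes $M^\natural$-convex after a change of units. A basic question therefore remains. Is the divisible theory the limit of the discrete one, once discrete agents may trade goods against each other at arbitrary rates? If it is not, which divisible preferences are such limits?

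This paper answers both questions. Discrete substitutes obey a conservation law that survives aggregation and passage to the limit but does not follow from dual submodularity. Our main theorem says that this law is the only restriction that indivisibility adds.

The law can be seen in a producer's problem. Let $G$ be a profit function, let $q=\nabla G$ be the supply, and let $s_{ik}=-\partial q_i/\partial p_k\geq0$ be the cross-price effect between goods $i$ and $k$. A substitutes producer with a finite menu responds to prices by jumps, and a generic jump involves at most two goods: the producer gives up $r_{ik}$ units of good $i$ for each additional unit of good $k$. These rates satisfy
\[
r_{ik}r_{ki}=1,
\qquad
\sum_{k\neq i}r_{ik}s_{ik}\leq\frac{\partial q_i}{\partial p_i}.
\]
Every convex submodular function admits rates with these two properties. For a finite menu, however, the prices at which jumps occur form flat walls, and the walls must fit together. With three goods, this forces
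\begin{equation}\label{eq:intro-law}
\operatorname{div}\bigl(s_{23}\log r_{23},\ s_{31}\log r_{31},\ s_{12}\log r_{12}\bigr)=0.
\end{equation}
With more goods, the same equation holds for every triple.

We prove three results.

\begin{itemize}
\item First, a convex submodular function is a limit of substitutes profit functions for indivisible goods if and only if it admits rates satisfying the conservation law (Theorem~\ref{thm:main}). No smoothness is assumed.

\item Second, the two theories agree for at most two goods and differ for three or more. In the latter case the limits of discrete substitutes form a nowhere dense subset of the convex submodular functions (Theorem~\ref{thm:threshold}).

\item Third, the law characterizes aggregate behavior. The mean profit of any population of discrete substitutes agents satisfies it. A smooth function that satisfies it with strict inequalities is exactly such a mean on every compact box, and the agents can be taken to choose integer bundles (Theorem~\ref{thm:aggregation}).
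\end{itemize}

The main work is to prove sufficiency. We offer each good in many package sizes, arranged in a geometric progression. A one-for-one trade between packages of different sizes is then a trade between goods at a rate other than one. The conservation law is the integrability condition under which the prescribed rates can be produced in this way by a single profit function of package prices. That function satisfies the law of aggregate demand for packages near the relevant prices, so it can be interpolated on a grid without losing substitutability.

The description of the walls of a discrete substitutes function is known \citep{DanilovKoshevoyLang2003,BaldwinKlemperer2019,RSTU2021}. So is the interpolation, under the law of aggregate demand \citep{Murota2003} or with two goods \citep{RSTU2021}. To our knowledge, the conservation law and the characterization are new. They show that the welfare functions of \citet{GHS2026} cannot in general be approximated by discrete substitutes. They also identify the divisible preferences that can be approximated in the product-mix bidding language, which \citet{BKL2024} show to be complete for concave substitutes valuations of indivisible goods.

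Section~\ref{sec:law} states the characterization, gives examples, and relates it to existing concepts. Section~\ref{sec:aggregation} treats aggregation, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:necessity} proves that the law is necessary and verifies the counterexamples. Appendix~\ref{app:sufficiency} proves sufficiency and the aggregation results.

\section{Discrete substitutes and the conservation law}\label{sec:law}

We first define discrete substitutes and rates of substitution and state the main results. We then apply the criterion to examples and compare it with earlier notions.

\subsection{Definitions and main results}

\subsubsection{Discrete substitutes}

There are $n$ goods. A \emph{box} is a product of $n$ nondegenerate intervals. Prices range over an open box $P\subseteq\R^n$, possibly all of $\R^n$. A function $G$ is submodular if $G(p\wedge p')+G(p\vee p')\leq G(p)+G(p')$ for all $p,p'$. Let $\Sub(P)$ be the cone of real-valued convex submodular functions on $P$, with the topology of locally uniform convergence. A sequence of convex functions converges in this sense as soon as it has a finite limit at every point of a dense set \citep[Theorem 10.8]{Rockafellar1970}. Throughout, smooth means $C^\infty$.

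We think of $G$ as the profit function $c^*(p)=\sup_q\{p^\top q-c(q)\}$ of a producer with cost $c$. A quasilinear buyer is covered by replacing $p$ with $-p$, which preserves convexity and submodularity.

\begin{definition}[discrete substitutes]\label{def:discrete}
A \textbf{discrete substitutes function} is a submodular function $g:\R^n\to\R$ of the form
\begin{equation}\label{eq:menu}
g(p)=\max_{q\in S}\{p^\top q-c(q)\},
\end{equation}
where the menu $S\subseteq\R^n$ is finite and nonempty and $c:S\to\R$. It is \textbf{integral} if $S$ can be chosen in $\Z^n$. A function $G\in\Sub(P)$ is \textbf{discretizable} on $P$ if it is a locally uniform limit on $P$ of discrete substitutes functions.
\end{definition}

Thus the discrete substitutes functions are the finite polyhedral convex submodular functions. Rates of substitution need not equal one. The class is preserved by sums, positive multiples, translations, addition of affine functions, and fixing some of the prices.

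\subsubsection{Rates of substitution}

The distributional second derivatives $G_{ik}=\partial_i\partial_kG$ of a convex function are Radon measures. By mollification, $G$ is submodular on a box exactly when the measures
\[
s_{ik}=-G_{ik}\qquad(i\neq k)
\]
are nonnegative. When $G$ is smooth, we identify these measures with their densities.

\begin{definition}[rate systems]\label{def:rates}
A \textbf{rate system} for $G\in\Sub(P)$ is a family of Borel functions $r_{ik}:P\to(0,\infty)$, $i\neq k$, such that $r_{ik}r_{ki}=1$ and
\begin{equation}\label{eq:rates}
\sum_{k\neq i}r_{ik}s_{ik}\leq G_{ii}
\qquad\text{for every }i,
\end{equation}
as measures. The system is \textbf{conservative} if the measures $B_{ik}=(\log r_{ik})s_{ik}$ satisfy the \textbf{conservation law}
\begin{equation}\label{eq:law}
\partial_lB_{ik}+\partial_iB_{kl}+\partial_kB_{li}=0
\qquad\text{for all distinct }i,k,l,
\end{equation}
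in the sense of distributions.
\end{definition}

We set $B_{ii}=0$, so that $B$ is antisymmetric. Since $|\log r|\leq r+1/r$, inequality \eqref{eq:rates} gives
\begin{equation}\label{eq:B-bound}
|B_{ik}|\leq G_{ii}+G_{kk}.
\end{equation}
Hence $B_{ik}$ is a Radon measure and \eqref{eq:law} is meaningful. It says that the two-form $\sum_{i<k}B_{ik}\,dp_i\wedge dp_k$, which we also denote by $B$, is closed.

The existence of a rate system merely restates convexity. Indeed, for any reciprocal rates and any vector $v$,
\begin{equation}\label{eq:squares}
\sum_{i,k}v_iv_kG_{ik}
=\sum_{i<k}\bigl(\sqrt{r_{ik}}\,v_i-\sqrt{r_{ki}}\,v_k\bigr)^2s_{ik}
+\sum_iv_i^2\Bigl(G_{ii}-\sum_{k\neq i}r_{ik}s_{ik}\Bigr),
\end{equation}
so \eqref{eq:rates} makes the Hessian positive semidefinite. The next proposition gives the converse. We write $v>0$ when every coordinate of $v$ is positive.

\begin{proposition}[existence and uniqueness of rates]\label{prop:rates}
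Every $G\in\Sub(P)$ has a rate system. If $v>0$ is a continuous vector field with $(\nabla^2G)v\geq0$, then $r_{ik}=v_k/v_i$ is a rate system. If $(\nabla^2G)v=0$, then every rate system satisfies $r_{ik}=v_k/v_i$ almost everywhere with respect to $s_{ik}$.
\end{proposition}

\subsubsection{Characterization by the conservation law}

The following is our main result.

\begin{theorem}[limits of discrete substitutes]\label{thm:main}
Let $G\in\Sub(P)$. The following statements are equivalent:
\begin{enumerate}
\item[1.] $G$ is discretizable on $P$;
\item[2.] $G$ is a locally uniform limit on $P$ of functions $g^m/D_m$, where each $g^m$ is an integral discrete substitutes function and each $D_m$ is a positive integer;
\item[3.] $G$ has a conservative rate system.
\end{enumerate}
\end{theorem}

In item 2, the function $g^m/D_m$ is the profit of a producer whose goods come in indivisible units of size $1/D_m$. When $G$ is smooth and all $s_{ik}$ are positive, item 3 asks for a closed two-form $B$ such that
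\begin{equation}\label{eq:exp-form}
\sum_{k\neq i}s_{ik}\exp(B_{ik}/s_{ik})\leq G_{ii}
\qquad\text{for every }i.
\end{equation}
This is a convex feasibility problem in $B$.

Equation \eqref{eq:law} involves three distinct goods. As soon as there are three, it excludes a topologically generic substitutes preference.

\begin{theorem}[the three-good threshold]\label{thm:threshold}
If $n\leq2$, every $G\in\Sub(P)$ is discretizable. If $n\geq3$, the discretizable functions form a closed nowhere dense subset of $\Sub(P)$. Its complement contains smooth functions whose Hessians are everywhere positive definite with strictly negative off-diagonal entries.
\end{theorem}

\begin{remark}[local and global obstructions]
The smooth functions in the last statement are discretizable on a small box around each price. At a given price, a positive eigenvector of the Hessian yields rates for which \eqref{eq:rates} is strict. The corresponding \emph{constant} form $B$ is closed and satisfies \eqref{eq:exp-form} nearby. Discretizability is therefore a global property, whereas convexity and submodularity are local.
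\end{remark}

\subsection{Examples}\label{sec:examples}

\subsubsection{Constant rates}

Suppose that $(\nabla^2G)v\geq0$ for a constant vector $v>0$. With $r_{ik}=v_k/v_i$, the left-hand side of \eqref{eq:law} is
\begin{equation}\label{eq:constant}
-\Bigl(\log\frac{v_k}{v_i}+\log\frac{v_l}{v_k}+\log\frac{v_i}{v_l}\Bigr)\,
\partial_i\partial_k\partial_lG=0.
\end{equation}
Hence $G$ is discretizable. The choice $v=\one$ covers separable, logit, and $L^\natural$-convex functions. By the Perron--Frobenius theorem, a suitable $v$ also exists for every convex submodular quadratic form. The familiar examples of dual submodularity thus satisfy the law automatically.

\subsubsection{Price-dependent rates}

Let $G$ be smooth, put $q=\nabla G$, and let $r_{ik}=v_k/v_i$ for a smooth field $v>0$. Substituting $dq_i=\sum_kG_{ik}\,dp_k$ shows that
\[
B=-\sum_i(\log v_i)\,dq_i\wedge dp_i.
\]
Proposition~\ref{prop:rates} and Theorem~\ref{thm:main} then give an explicit test.

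\begin{corollary}[a differential criterion]\label{cor:differential}
Let $G\in\Sub(P)$ be smooth, and let $v>0$ be a smooth field with $(\nabla^2G)v\geq0$. Then $G$ is discretizable if
\begin{equation}\label{eq:three-form}
\sum_id\log v_i\wedge dq_i\wedge dp_i=0.
\end{equation}
If $(\nabla^2G)v=0$, condition \eqref{eq:three-form} is also necessary.
\end{corollary}

Condition \eqref{eq:three-form} holds whenever each $v_i$ is a smooth function of $(p_i,q_i)$ alone. The field $v=p$ covers smooth profit functions that are homogeneous of degree one on the positive orthant. The field $v_i=f_i'(q_i)>0$ covers producers for whom an index $\sum_if_i(q_i)$ of total output is nondecreasing in every price.

\subsubsection{A quadratic cost with three goods}\label{sec:three}

Let
\begin{equation}\label{eq:three-cost}
c(q)=q_1^2+q_1q_2+q_2^2
\end{equation}
on the polytope
\[
0\leq q_1,q_2\leq1,
\qquad
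q_1+q_2+q_3\leq3\leq2q_1+q_2+q_3,
\]
and let $c=+\infty$ elsewhere. Write $G^\circ=c^*$ and $p^\circ=(1,1,0)$.

\begin{proposition}\label{prop:three}
The function $G^\circ$ is convex and submodular on $\R^3$. It is not discretizable on any open box containing $p^\circ$.
\end{proposition}

When $p_3>0$, the producer supplies as much of good 3 as possible, and a unit of either of the other goods displaces one unit of it. This forces $r_{12}=1$ near $p^\circ$. When $p_3<0$, the producer supplies as little as possible, and a unit of good 1 displaces two units. This forces $r_{12}=1/2$. The cross-price effect $s_{12}$ equals $1/3$ in both regimes. The field in \eqref{eq:intro-law} therefore has a source on the plane $p_3=0$.

\subsubsection{An analytic technology with four goods}\label{sec:four}

The obstruction need not come from a change of regime. Consider a firm with three outputs $y$ and one input, all measured relative to a reference plan. Its money cost and its input requirement are
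\[
C(y)=\tfrac12\lVert y\rVert_2^2+\tfrac12(y_1+y_2+y_3)^2,
\qquad
\varphi(y)=2y_1+2y_2+3y_3+\tfrac12(y_2+y_3)^2.
\]
For $p$ near zero, its profit is
\begin{equation}\label{eq:four}
G(p)=\max_{y\in\R^3}\{p_1y_1+p_2y_2+p_3y_3-p_4\varphi(y)-C(y)\}.
\end{equation}

\begin{proposition}\label{prop:four}
On some open box $P\ni0$, the function \eqref{eq:four} is real analytic, convex, and submodular, and it is not discretizable on any open box contained in $P$.
\end{proposition}

\subsection{Links with existing concepts}

\subsubsection{Exchangeability and $M^\natural$-convexity}

\citet{GHS2026} prove that a closed proper convex cost is \emph{exchangeable}, in the sense of their Q-order, exactly when its conjugate is submodular. \citet{MurotaShioura2004} prove that it is $M^\natural$-convex exactly when its conjugate is $L^\natural$-convex. For a finite convex submodular function, $L^\natural$-convexity means $(\nabla^2G)\one\geq0$. This is the law of aggregate demand in its supply form: total output is nondecreasing in every price. Rate systems describe the three classes in common terms.

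\begin{center}
\begin{tabular}{ll}
\toprule
Profit function & Rate system satisfying \eqref{eq:rates}\\
\midrule
Conjugate of an $M^\natural$-convex cost & one with $B=0$\\
Limit of discrete substitutes & one with $dB=0$\\
Conjugate of an exchangeable cost & no restriction on $B$\\
\bottomrule
\end{tabular}
\end{center}

For $n\geq3$, each class is strictly contained in the next. At a single price, \eqref{eq:squares} is the standard decomposition of a matrix that is diagonally dominant after scaling; see \citet{BCPT2005}. The conservation law concerns how that decomposition can vary with prices.

\subsubsection{Ordinary substitutes and bimonotone subdivisions}

Integral discrete substitutes functions correspond to the weak substitutes of \citet{MilgromStrulovici2009} and the ordinary substitutes of \citet{BaldwinKlemperer2019}. Their gradients jump in at most two coordinates, and in opposite directions. This structure is studied by \citet{DanilovKoshevoyLang2003} and, for polyhedra, by \citet{FMTK2004}. It is the starting point of our necessity proof.

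\citet{RSTU2021} meet the same structure in density estimation under the name of bimonotone subdivisions. They show that piecewise linear interpolation preserves concavity and supermodularity on finite sublattices of the plane, but can fail to do so in higher dimensions. The two-good part of Theorem~\ref{thm:threshold} is essentially contained in their planar result. Theorem~\ref{thm:main} concerns every sequence of polyhedral approximations, however it is constructed.

\section{Aggregation of indivisible choices}\label{sec:aggregation}

Divisible quantities often stand for the total choices of many agents, each of whom makes an indivisible choice. This section describes the aggregate behavior that can arise when every agent regards the goods as substitutes.

\subsection{Populations and exact aggregation}

\begin{definition}[substitutes population]
A \textbf{substitutes population} on $P$ is a family $(g_\omega)$ of discrete substitutes functions, indexed by a probability space, such that $\omega\mapsto g_\omega(p)$ is integrable for every $p\in P$. Its \textbf{mean welfare} is $p\mapsto\E g_\omega(p)$. The population is \textbf{integral} if every $g_\omega$ is integral.
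\end{definition}

Menus and costs may vary arbitrarily across agents, and no common bound on bundles is imposed. Where mean welfare is differentiable, its gradient is the mean of the chosen bundles.

\begin{theorem}[aggregation]\label{thm:aggregation}
\leavevmode
\begin{enumerate}
\item[1.] The mean welfare of every substitutes population belongs to $\Sub(P)$ and has a conservative rate system.
\item[2.] Let $G\in\Sub(P)$ be smooth, with $s_{ik}>0$ for all $i\neq k$. Suppose that $G$ has a smooth conservative rate system for which \eqref{eq:rates} is everywhere strict. Then, for every compact box $K\subset P$, there is an integral substitutes population whose mean welfare equals $G$ on $K$.
\item[3.] The closure in $\Sub(P)$ of the mean welfare functions of integral substitutes populations is the set of functions with a conservative rate system.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sufficiency}. Its construction also explains the logarithm in the law. Suppose that a package $j$ contains $a_j$ units of one good and that agents trade packages one for one. A trade between packages $j$ and $j'$ has rate $a_j/a_{j'}$, and its contribution to $B$ is proportional to $\log a_j-\log a_{j'}$. Slutsky symmetry for packages then makes $B$ the exterior derivative of a one-form, whose $i$th coefficient is the supply of good $i$ weighted by the logarithm of package size. The proof reverses this calculation. It starts from a potential for $B$ and builds a market for packages from it.

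\subsection{Welfare functions without a discrete foundation}

In the matching model of \citet{GHS2026}, the goods are pairs of types and $p$ is a vector of match utilities. Each side is described by a \emph{welfare function}: a finite convex function on $\R^n$ whose conjugate has a compact domain that lies in $\R^n_+$ and contains zero. Their deferred-acceptance theorem applies to all submodular welfare functions. Some of these are separated from every substitutes population by finitely many observations.

\begin{corollary}[separation by finite data]\label{cor:welfare}
For every $n\geq3$, there are a submodular welfare function $W$, a finite set $T\subset\R^n$, and $\varepsilon>0$ such that every substitutes population on $\R^n$ satisfies
\[
\max_{p\in T}\,\bigl|W(p)-\E g_\omega(p)\bigr|\geq\varepsilon.
\]
\end{corollary}

Their theory therefore covers markets whose welfare functions cannot be reached by letting the number of discrete substitutes agents grow or their units shrink.

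\subsection{Relation with the literature}

\subsubsection{Williams, Daly, and Zachary}

Additive random utility is the case in which every agent has the menu $\{0,e_1,\ldots,e_n\}$. The Williams--Daly--Zachary theorem characterizes the resulting welfare functions by conditions that include sign restrictions on mixed derivatives of every order; see \citet{McFadden1981}. Theorem~\ref{thm:aggregation} is a counterpart for agents who choose bundles. The higher-order sign restrictions disappear, and their place is taken by \eqref{eq:rates} and \eqref{eq:law}. Symmetry, positive semidefiniteness, and the signs of the cross-price effects are not sufficient.

\subsubsection{Baldwin, Klemperer, and Lock}

The product-mix auction of \citet{Klemperer2010} and the assignment messages of \citet{Milgrom2009} express substitutes preferences by finitely many numbers. \citet{BKL2024} show that product-mix bids represent precisely the concave substitutes valuations of indivisible goods. By Theorem~\ref{thm:main}, a divisible-goods indirect utility can be approximated in that language, with shrinking units, exactly when it has a conservative rate system. No other language does better if its messages describe piecewise linear substitutes preferences. The counterexamples can be moved to positive prices by adding a linear term to the valuation.

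\section{Discussion and conclusion}\label{sec:conclusion}

We asked whether substitutability for divisible goods is the limit of substitutability for indivisible goods. It is for two goods, and it is under the law of aggregate demand. In general, the limits are exactly the preferences whose rates of substitution can be chosen to satisfy \eqref{eq:law}. The same condition describes the aggregate choices of discrete substitutes agents.

These results concern quasilinear preferences and approximating agents for whom goods are exactly substitutes. They do not restrict approximations that allow some complementarity, and they give no bound on the size of the menus required. One structural question is also left open. The profit function for packages constructed below satisfies the $L^\natural$ inequalities only near package prices that are proportional to package sizes. We do not know whether it can be chosen globally $L^\natural$-convex. If it can, then every discretizable preference is a limit of strong substitutes preferences over packages.

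\appendix

\section{Proofs of the conservation law and the counterexamples}\label{app:necessity}

This appendix proves Propositions~\ref{prop:rates}--\ref{prop:four} and the implication from item 1 to item 3 of Theorem~\ref{thm:main}. It also proves Theorem~\ref{thm:threshold}, using the converse implication from Appendix~\ref{app:sufficiency} only for $n\leq2$.

\subsection{Rate systems}

\begin{proof}[Proof of Proposition~\ref{prop:rates}]
For $v>0$ and $r_{ik}=v_k/v_i$, inequality \eqref{eq:rates} is the $i$th coordinate of $(\nabla^2G)v\geq0$, divided by $v_i$. This proves the second statement.

For the first, write $\nabla^2G=H\nu$ with $\nu=\sum_iG_{ii}$. We may take $H(p)$ to be a Borel family of positive semidefinite matrices with nonpositive off-diagonal entries. By the Perron--Frobenius theorem, the least eigenvalue of each irreducible diagonal block of $H(p)$ has a unique positive unit eigenvector. Together these eigenvectors form a vector $v(p)>0$ with $H(p)v(p)\geq0$. It depends continuously on the matrix as long as the pattern of zero entries is fixed, so $v$ is Borel. The rates $v_k/v_i$ satisfy \eqref{eq:rates}.

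Finally, suppose that $(\nabla^2G)v=0$. For any rate system, \eqref{eq:squares} expresses zero as a sum of nonnegative measures. Each of them vanishes, so $r_{ik}=v_k/v_i$ almost everywhere with respect to $s_{ik}$.
\end{proof}

To take limits and averages, we need a linear form of Definition~\ref{def:rates}.

\begin{lemma}[linear formulation]\label{lem:linear}
A function $G\in\Sub(P)$ has a conservative rate system if and only if there is an antisymmetric matrix $B$ of Radon measures that satisfies \eqref{eq:law} and
\begin{equation}\label{eq:linear}
\sum_{k\neq i}e^{\theta_k}\bigl((1-\theta_k)s_{ik}+B_{ik}\bigr)\leq G_{ii}
\qquad\text{for every $i$ and every }\theta\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Necessity follows from $e^\theta(1-\theta+\log r)\leq r$.

Conversely, take densities of all the measures with respect to a common dominating measure, and denote them by the same letters. At almost every point, \eqref{eq:linear} holds for all rational $\theta$, and hence for all $\theta$. For $s\geq0$,
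\[
\sup_{\theta\in\R}e^\theta\bigl((1-\theta)s+b\bigr)=
\begin{cases}
s\exp(b/s),&s>0,\\
0,&s=0,\ b\leq0,\\
+\infty,&s=0,\ b>0.
\end{cases}
\]
Thus $B_{ik}\leq0$ and $B_{ki}\leq0$ almost everywhere on $\{s_{ik}=0\}$, and antisymmetry gives $B_{ik}=0$ there. Set $r_{ik}=\exp(B_{ik}/s_{ik})$ where $s_{ik}>0$, and $r_{ik}=1$ elsewhere. Then $B_{ik}=(\log r_{ik})s_{ik}$, and taking the supremum over $\theta$ in \eqref{eq:linear} gives \eqref{eq:rates}.
\end{proof}

\subsection{The conservation law for finite menus}

\begin{lemma}\label{lem:polyhedral}
Every discrete substitutes function $g$ has a conservative rate system on $\R^n$.
\end{lemma}

\begin{proof}
The maximal regions on which $g$ is affine, together with their faces, form a finite polyhedral complex. Call its faces of dimension $n-1$ \emph{walls} and its faces of dimension $n-2$ \emph{ridges}. Let $\sigma_X$ denote surface measure on a face $X$. Across a wall $X$, the gradient of $g$ jumps by a vector $w=w^X\neq0$ normal to $X$, and
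\[
\nabla^2g=\sum_X\frac{w^X(w^X)^\top}{\lVert w^X\rVert_2}\,\sigma_X.
\]
The measures $\sigma_X$ are mutually singular, so submodularity gives $w_iw_k\leq0$ for $i\neq k$. Hence $w$ has either one nonzero coordinate or two of opposite signs. In the second case we call the wall \emph{oblique}.

On the relative interior of an oblique wall whose normal has support $\{i,k\}$, put $r_{ik}=|w_i|/|w_k|$ and $r_{ki}=1/r_{ik}$. Put all other rates equal to one. Since $r_{ik}|w_iw_k|=w_i^2$ on such a wall, \eqref{eq:rates} holds.

It remains to prove \eqref{eq:law}, for which we may assume $n\geq3$. The measure $B_{ik}$ is a linear combination of the measures $\sigma_X$ of the walls whose normal has support $\{i,k\}$. For $l\notin\{i,k\}$, the vector $e_l$ is tangent to these walls. By the divergence theorem within $X$, the distribution $\partial_l\sigma_X$ is a linear combination of the surface measures of the ridges that bound $X$. The left-hand side of \eqref{eq:law} is therefore a linear combination, with constant coefficients, of the measures $\sigma_Y$ of the ridges $Y$. It suffices to show that it vanishes near a relative interior point of each ridge.

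Fix a ridge $Y$ and such a point. Near this point only the walls containing $Y$ are present, and each coincides with a half-hyperplane bounded by the affine hull of $Y$. Their normals lie in the two-dimensional space $V$ orthogonal to $Y$.

\emph{Case 1: $V$ is spanned by two coordinate vectors $e_i,e_k$.} Locally, only $B_{ik}$ and $B_{ki}$ can be nonzero, and they are invariant under translation along $e_l$ for $l\notin\{i,k\}$. Thus \eqref{eq:law} holds.

\emph{Case 2: $V$ is not a coordinate plane.} We claim that some constant $v>0$ is orthogonal to the normals of all oblique walls containing $Y$. Orthogonality to one such normal prescribes a positive value for one ratio $v_k/v_i$. The claim is therefore clear if there are no such normals or if they are all parallel. Otherwise, two of them span $V$. Their supports are distinct, because $V$ is not a coordinate plane. Two distinct pairs of indices form no cycle, so both prescribed ratios can be realized by one $v>0$. This vector is orthogonal to $V$, which proves the claim.

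On each oblique wall containing $Y$ we now have $r_{ik}=|w_i|/|w_k|=v_k/v_i$. Hence $B_{ik}=-\log(v_k/v_i)\,\partial_i\partial_kg$ locally, for all $i\neq k$. The computation \eqref{eq:constant} gives \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof that item 1 of Theorem~\ref{thm:main} implies item 3]
Let $g^m\to G$ locally uniformly on $P$, and let $B^m$ be given by Lemma~\ref{lem:polyhedral}. The second derivatives of $g^m$ converge to those of $G$ as distributions. The nonnegative measures $g^m_{ii}$ thus have bounded mass on every compact subset of $P$. By \eqref{eq:B-bound}, so do the measures $|B^m_{ik}|$. Along a subsequence, $B^m$ converges weakly to an antisymmetric matrix $B$ of Radon measures. Conditions \eqref{eq:law} and \eqref{eq:linear} are linear and pass to distributional limits. Lemma~\ref{lem:linear} completes the proof.
\end{proof}

\subsection{The counterexamples}

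\begin{proof}[Proof of Proposition~\ref{prop:three}]
Maximizing first over $q_3$ gives
\[
G^\circ(p)=3p_3+\gamma\bigl(p_1-\min\{p_3,2p_3\},\ p_2-p_3\bigr),
\]
where
\[
\gamma(u)=\max_{y\in[0,1]^2}\{u^\top y-y_1^2-y_1y_2-y_2^2\}.
\]
The function $G^\circ$ is convex because it is a conjugate. The function $\gamma$ is piecewise quadratic with a Lipschitz gradient. According to which bounds on $y$ are active, its Hessian is
\[
\frac13\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad
\begin{pmatrix}1/2&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&1/2\end{pmatrix},\qquad\text{or}\qquad0.
\]
Each of these matrices has a nonpositive off-diagonal entry and maps both $(1,1)$ and $(2,1)$ to nonnegative vectors. The functions $\partial_1G^\circ$ and $\partial_2G^\circ$ are Lipschitz, so $s_{12}$, $s_{13}$, and $s_{23}$ have bounded densities. By the chain rule these densities are nonnegative. Thus $G^\circ$ is submodular.

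At $u=(1,1)$, the maximizer $y=(1/3,1/3)$ is interior. Near this point, $\gamma(u)=(u_1^2-u_1u_2+u_2^2)/3$. On a small box around $p^\circ$, the function $G^\circ$ is therefore quadratic on each side of the plane $p_3=0$, and $s_{12}=1/3$. The Hessian annihilates $(1,1,1)$ where $p_3>0$ and $(2,1,1)$ where $p_3<0$. Proposition~\ref{prop:rates} determines the rates on each side, and no $s_{ik}$ charges the plane. Hence, for every rate system, each $B_{ik}$ has a density on this box that depends only on the sign of $p_3$, and
\[
B_{12}=-\tfrac13(\log2)\,1_{\{p_3<0\}}.
\]
It follows that $\partial_3B_{12}+\partial_1B_{23}+\partial_2B_{31}$ is $\frac13\log2$ times surface measure on $\{p_3=0\}$. No rate system is conservative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
For $|p_4|<1/2$, the objective in \eqref{eq:four} is a strictly concave quadratic in $y$. The maximizer $y(p)$ and the value $G$ are thus analytic, and $G$ is convex as a supremum of affine functions. The supply is $q=(y,-\varphi(y))$. Put
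\[
v=(\nabla\varphi(y),1)=(2,\ 2+y_2+y_3,\ 3+y_2+y_3,\ 1).
\]
The first-order conditions are
\begin{equation}\label{eq:foc}
p_i=y_i+(y_1+y_2+y_3)+p_4v_i\qquad(i=1,2,3).
\end{equation}
At $p=0$ they give $G_{ik}=-1/4$ for distinct $i,k\leq3$, and $(G_{14},G_{24},G_{34})=-(1,1,5)/4$. On a small open box $P\ni0$, therefore, $G$ is submodular and $v>0$.

Replacing $p$ by $p+tv$ preserves \eqref{eq:foc} with the same $y$, so $(\nabla^2G)v=0$. On any slice where $p_4$ is constant, we may use $y$ as coordinates. The terms $i=1$ and $i=4$ of \eqref{eq:three-form} vanish because $v_1$ and $v_4$ are constant. By \eqref{eq:foc}, the other two terms restrict to
\[
\Bigl(\frac1{v_3}-\frac1{v_2}\Bigr)\,dy_1\wedge dy_2\wedge dy_3.
\]
This form vanishes nowhere, since $v_3=v_2+1$. The necessity part of Corollary~\ref{cor:differential} applies on every open box in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
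If $n\leq2$, condition \eqref{eq:law} is empty, and the claim follows from Proposition~\ref{prop:rates} and Theorem~\ref{thm:main}.

Let $n\geq3$, and regard $G^\circ$ as a function on $\R^n$ that depends on the first three prices. By fixing the other prices, we see that it is not discretizable on any open box containing $(p^\circ,0)$. The set of discretizable functions is closed, and discrete substitutes functions are dense in it. Let $g$ be one of the latter. Choose an open box $P'\subseteq P$ on which $g$ is affine, and a translate $G'$ of $G^\circ$ that is not discretizable on $P'$. For $\varepsilon>0$, the function $g+\varepsilon G'$ belongs to $\Sub(P)$. If it were discretizable on $P$, subtracting an affine function and dividing by $\varepsilon$ would make $G'$ discretizable on $P'$. Letting $\varepsilon\downarrow0$ shows that the discretizable functions have empty interior.

For the last statement, mollify $G'$ and add a small positive multiple of
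\begin{equation}\label{eq:Q}
Q_n(p)=\frac n2\sum_ip_i^2-\sum_{i<k}p_ip_k.
\end{equation}
The Hessian of $Q_n$ is positive definite, has off-diagonal entries $-1$, and has row sums $1$. The resulting functions have the required Hessians and approximate $G'$. Since the complement of the discretizable functions is open, those close enough to $G'$ are not discretizable.
\end{proof}

\section{Proofs of the approximation and aggregation results}\label{app:sufficiency}

Let $K$ be a compact box. We call a pair $(G,B)$ \emph{strict on $K$} if $G$ is a smooth function and $B$ a smooth closed two-form on an open box containing $K$, and if, on $K$,
\begin{equation}\label{eq:strict}
s_{ik}>0\quad(i\neq k),
\qquad
\sum_{k\neq i}s_{ik}\exp(B_{ik}/s_{ik})<G_{ii}\quad\text{for every }i.
\end{equation}
For fixed $B$, these inequalities are preserved by perturbations of $G$ that are small in $C^2(K)$. We first lift a strict pair to a market for packages, then discretize that market, and finally reduce the general case to strict pairs.

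\subsection{Lifting to packages}

Given $\tau>0$ and a positive integer $N$, let $J=\{1,\ldots,n\}\times\{1,\ldots,N\}$. The package $j=(i,m)$ contains $a_j=e^{\tau m}$ units of good $i$. The linear map $L:\R^n\to\R^J$ defined by $(Lp)_j=a_jp_i$ converts prices of goods into prices of packages.

\begin{proposition}[lifting]\label{prop:lifting}
Let $(G,B)$ be strict on $K$, and let $\varepsilon>0$. There are $\tau>0$ with $e^\tau$ rational, an integer $N$, and a smooth function $F$ on a neighborhood of $L(K)$ such that $\lVert F\circ L-G\rVert_{C^2(K)}<\varepsilon$ and, on $L(K)$,
\begin{equation}\label{eq:Lnatural}
F_{jj'}<0\quad(j\neq j'),
\qquad
\sum_{j'\in J}F_{jj'}>0\quad\text{for every }j.
\end{equation}
\end{proposition}

\begin{proof}
We work on a bounded open box containing $K$, small enough that $G$ and $B$ are smooth near its closure and \eqref{eq:strict} holds on that closure. Put $\ell_{ik}=B_{ik}/s_{ik}$. Choose $\tau>0$, with $e^\tau$ rational, so small that
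\begin{equation}\label{eq:slack}
e^{2\tau}\sum_{k\neq i}s_{ik}e^{\ell_{ik}}\leq G_{ii}
\qquad\text{for every }i.
\end{equation}
Fix an integer $R\geq2$ such that $R\geq2+|\ell_{ik}|/\tau$ throughout the box for all $i\neq k$.

\emph{Step 1: distributing the cross-price effects among size ratios.}
Let $\pi$ be the convolution of $(1-|u|)^+$ with an even smooth probability density supported in $[-1,1]$. Then $\pi$ is smooth, even, nonnegative, and supported in $[-2,2]$, and
\[
\sum_{d\in\Z}\pi(u-d)=1,
\qquad
\sum_{d\in\Z}d\,\pi(u-d)=u.
\]
For $d\in\Z$, define an $n\times n$ matrix $M^d(p)$ by
\[
M^d_{ik}=-s_{ik}\,\pi(\ell_{ik}/\tau-d)\quad(i\neq k),
\qquad
M^d_{ii}=G_{ii}\,1_{\{d=0\}}.
\]
These matrices are smooth in $p$ and vanish for $|d|>R$. They satisfy
\begin{equation}\label{eq:moments}
(M^d)^\top=M^{-d},
\qquad
\sum_dM^d=\nabla^2G,
\qquad
\sum_dd\,M^d=-B/\tau.
\end{equation}
For $i\neq k$, the entry $M^d_{ik}$ can be nonzero only if $\tau d\leq\ell_{ik}+2\tau$. Hence \eqref{eq:slack} gives
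\begin{equation}\label{eq:kernel-dominance}
\sum_k\sum_de^{\tau d}M^d_{ik}\geq0
\qquad\text{for every }i.
\end{equation}
The matrix $M^d$ will describe the interaction between packages whose sizes have ratio $e^{\tau d}$.

\emph{Step 2: integrating these interactions.}
We construct a smooth function $\psi$ of $2R+1$ price vectors $x^{-R},\ldots,x^R$ such that, at every diagonal point $(p,\ldots,p)$,
\begin{equation}\label{eq:psi-goal}
\psi=G(p),
\qquad
\sum_{t-t'=d}\psi_{tt'}=M^d(p)\quad\text{for every }d.
\end{equation}
Here $\psi_{tt'}$ is the matrix with entries $\partial^2\psi/\partial x^t_i\partial x^{t'}_k$.

Because $B$ is closed, the Poincar\'e lemma provides a smooth vector field $A$ on the box with
\begin{equation}\label{eq:potential}
\partial_kA_i-\partial_iA_k=-B_{ik}/\tau.
\end{equation}
This is the only place where the conservation law is used. Write $M(\zeta)=\sum_dM^d\zeta^d$. By \eqref{eq:moments}, the matrix Laurent polynomial
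\[
M(\zeta)-\nabla^2G+\frac{\zeta-\zeta^{-1}}{2\tau}B
\]
vanishes at $\zeta=1$, and so does its derivative. It is also unchanged if we transpose it and replace $\zeta$ by $\zeta^{-1}$. Dividing by $2-\zeta-\zeta^{-1}=-\zeta^{-1}(\zeta-1)^2$, we obtain
\begin{equation}\label{eq:division}
M(\zeta)=\nabla^2G-\frac{\zeta-\zeta^{-1}}{2\tau}B
+(2-\zeta-\zeta^{-1})\sum_{|d|<R}C^d\zeta^d,
\end{equation}
where the matrices $C^d(p)$ are smooth and $(C^d)^\top=C^{-d}$. Define
\begin{equation}\label{eq:psi}
\begin{split}
\psi(x)={}&G(x^0)+\tfrac12\bigl(A(x^0)+A(x^1)\bigr)^\top(x^1-x^0)\\
&+\tfrac12\sum_{|d|<R}(x^{d+1}-x^d)^\top C^d(x^0)\,(x^1-x^0).
\end{split}
\end{equation}
Clearly $\psi(p,\ldots,p)=G(p)$. We compute the contribution of each of the three terms to $\sum_{t,t'}\psi_{tt'}\zeta^{t-t'}$ at a diagonal point.

The first term contributes $\nabla^2G$.

For the second, write $A'=(\partial_kA_i)_{ik}$. Its $(1,1)$ and $(0,0)$ blocks are $\frac12(A'+A'^\top)$ and $-\frac12(A'+A'^\top)$, which cancel. Its $(1,0)$ and $(0,1)$ blocks are $\frac12(A'-A'^\top)$ and $-\frac12(A'-A'^\top)$. By \eqref{eq:potential}, it contributes $-(\zeta-\zeta^{-1})B/(2\tau)$.

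The third term is quadratic in differences that vanish on the diagonal, so derivatives of $C^d$ do not enter its Hessian there. With $C(\zeta)=\sum_dC^d\zeta^d$, it contributes
\[
\tfrac12(\zeta-1)(\zeta^{-1}-1)\bigl(C(\zeta)+C(\zeta^{-1})^\top\bigr)
=(2-\zeta-\zeta^{-1})C(\zeta).
\]
By \eqref{eq:division}, the three contributions add up to $M(\zeta)$. This proves \eqref{eq:psi-goal}.

\emph{Step 3: summing over package sizes.}
Let $N>6R$, and write a point of $\R^J$ as $x=(x^1,\ldots,x^N)$, with $x_j=x_i^m$ for $j=(i,m)$. Set
\[
\Psi(x)=\sum_{t=R+1}^{N-R}\psi(x^{t-R},\ldots,x^{t+R}).
\]
In this step all derivatives are evaluated at diagonal points $(p,\ldots,p)$ with $p\in K$. At these points $\Psi=(N-2R)G(p)$. The entries of $\nabla^2\Psi$ are bounded in absolute value by a constant $\beta$ independent of $N$, and its $(m,m')$ block vanishes when $|m-m'|>2R$.

Call a size $m$ \emph{interior} if $2R<m\leq N-2R$. For such $m$, the sum defining $\Psi$ contains every $t$ with $|t-m|\leq R$. By \eqref{eq:psi-goal}, the $(m,m')$ block therefore equals $M^{m-m'}$ whenever $m$ or $m'$ is interior. By \eqref{eq:kernel-dominance}, every package $j$ of interior size satisfies
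\begin{equation}\label{eq:weighted}
\Psi_{jj'}\leq0\quad(j'\neq j),
\qquad
\sum_{j'}\frac{a_j}{a_{j'}}\Psi_{jj'}\geq0.
\end{equation}

The other packages form two sets, $J_-=\{(i,m):m\leq2R\}$ and $J_+=\{(i,m):m>N-2R\}$. Since $N>6R$, the entries that link $J_-$ to $J_+$ vanish. Let $\beta'=2\beta n(4R+1)e^{2R\tau}$, and define the correction
\[
\Theta(x)=\sum_{I\in\{J_-,J_+\}}
\Bigl(\frac{\beta'}2\sum_{j\in I}x_j^2-\frac\beta2\sum_{\substack{j,j'\in I\\ j\neq j'}}x_jx_{j'}\Bigr).
\]
Adding $\Theta$ does not change the interior rows of the Hessian. In any other row of $\nabla^2(\Psi+\Theta)$, the diagonal entry is at least $\beta'-\beta$ and the off-diagonal entries lie in $[-2\beta,0]$. Fewer than $n(4R+1)$ of the latter are nonzero, and those that are have $a_j/a_{j'}\leq e^{2R\tau}$. Hence $\Psi+\Theta$ satisfies \eqref{eq:weighted} for every $j\in J$.

Put $\Phi=(\Psi+\Theta)/(N-2R)$. Then
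\[
\Phi(p,\ldots,p)=G(p)+\frac{\Theta(p,\ldots,p)}{N-2R},
\]
and the quadratic form $p\mapsto\Theta(p,\ldots,p)$ does not depend on $N$. Choose $N$ so large that the last term has $C^2(K)$ norm less than $\varepsilon/2$.

\emph{Step 4: passing to package prices.}
Let $F^0(z)=\Phi\bigl((z_j/a_j)_{j\in J}\bigr)$. Then $F^0(Lp)=\Phi(p,\ldots,p)$ and $F^0_{jj'}=\Phi_{jj'}/(a_ja_{j'})$. Since $\Phi$ satisfies \eqref{eq:weighted}, the function $F^0$ satisfies \eqref{eq:Lnatural} on $L(K)$ with weak inequalities. Adding a sufficiently small positive multiple of the quadratic form $Q_{|J|}$ of \eqref{eq:Q} makes them strict and gives the required $F$.
\end{proof}

\subsection{Interpolation}

We now use the standard interpolation for $L^\natural$-convex functions \citep{Lovasz1983,Murota2003}. We give the argument because $F$ is defined only near $L(K)$, and because we randomize both the grid and the rounding.

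\begin{proposition}[random discretization]\label{prop:interpolation}
Let $(G,B)$ be strict on $K$, let $\varepsilon>0$, and let $\Lambda$ be an integer greater than $\max_K\lVert\nabla G\rVert_\infty$. There are a positive integer $D$ and a substitutes population $(g_\omega)$ on $\R^n$ such that:
\begin{enumerate}
\item[(a)] every $Dg_\omega$ is integral;
\item[(b)] every $g_\omega$ is $\Lambda$-Lipschitz for $\lVert\cdot\rVert_1$ and is within $\varepsilon$ of $G$ on $K$;
\item[(c)] on $K$, the mean $\E g_\omega$ agrees with a function $\widetilde G$ that is smooth near $K$ and satisfies $\lVert\widetilde G-G\rVert_{C^2(K)}\leq\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lifting}, choose $F$ such that $\lVert F\circ L-G\rVert_{C^2(K)}<\varepsilon/2$ and $\lVert\nabla(F\circ L)\rVert_\infty<\Lambda$ on $K$. There is $\kappa>0$ such that $F_{jj'}\leq-\kappa$ for $j\neq j'$ and $\sum_{j'}F_{jj'}\geq\kappa$ on a compact neighborhood of $L(K)$. Fix a smaller open neighborhood $U$ of $L(K)$ whose closure lies in the interior of the first. The mesh $h$ below is a positive rational number, chosen sufficiently small.

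Let $\omega=(y,\xi)$ be uniformly distributed on $[0,h]^J\times[0,1]$. At the points $z$ of the grid $y+h\Z^J$ near $U$, define the rounded values
\[
F_\omega(z)=h^3\bigl\lfloor F(z)/h^3+\xi\bigr\rfloor.
\]
Each differs from $F(z)$ by at most $h^3$, and its mean over $\xi$ is $F(z)$. Extend $F_\omega$ affinely to the simplices of the Freudenthal triangulation that meet $U$. The vertices of such a simplex are obtained from a grid point by adding the vectors $he_j$, $j\in J$, one at a time in some order.

\emph{Convexity and submodularity.}
Two adjacent simplices differ either by exchanging two consecutive steps or by moving the first step to the end. Their common facet has normal $e_j-e_{j'}$ in the first case and $e_j$ in the second. In both cases there are common vertices $z$ and $z+u+u'$ such that the two unshared vertices are $z+u$ and $z+u'$. Here $(u,u')=(he_j,he_{j'})$ in the first case and $(u,u')=(he_j,-h\one)$ in the second. Since $u^\top(\nabla^2F)u'\leq-\kappa h^2$ on the parallelogram with these four vertices,
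\[
F_\omega(z+u)+F_\omega(z+u')-F_\omega(z)-F_\omega(z+u+u')\geq\kappa h^2-4h^3>0.
\]
Thus $F_\omega$ is convex across every facet. Its distributional Hessian on $U$ is a sum of nonnegative measures multiplied by matrices $ww^\top$, with $w=e_j-e_{j'}$ or $w=e_j$. Near $L(K)$, the mollifications of $F_\omega$ therefore have positive semidefinite Hessians with nonpositive off-diagonal entries. Composition with $L$ preserves both properties, because each package price is a positive multiple of a single $p_i$. In the limit, $f_\omega=F_\omega\circ L$ is convex and submodular on $K$.

\emph{Gradients.}
On each simplex, the partial derivatives of $F_\omega$ are difference quotients along edges. They lie in $h^2\Z$ and are within $O(h)$ of those of $F$, uniformly in $\omega$. Since $h$ and the $a_j$ are rational, there is a finite set $\mathcal Q\subset\mathbb Q^n\cap[-\Lambda,\Lambda]^n$, independent of $\omega$, such that $f_\omega$ is on $K$ a maximum of affine functions with distinct gradients in $\mathcal Q$. Moreover, $f_\omega$ is within $\varepsilon$ of $G$ on $K$.

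\emph{Extension to all prices.}
Define
\begin{equation}\label{eq:extension}
g_\omega(p)=\min_{u\in K}\{f_\omega(u)+\Lambda\lVert p-u\rVert_1\}.
\end{equation}
This function is convex and $\Lambda$-Lipschitz, agrees with $f_\omega$ on $K$, and is Borel in $\omega$. The objective in \eqref{eq:extension} is submodular in $(p,u)$, since a convex function of $p_i-u_i$ is submodular. Partial minimization over the lattice $K$ preserves submodularity \citep{Topkis1998}, so $g_\omega$ is submodular.

The epigraph of $g_\omega$ is the projection of a polyhedron in the variables $(p,u,t)$. The constraint matrix of this polyhedron is rational and depends on $\omega$ only through a subset of $\mathcal Q$. By Fourier--Motzkin elimination, $g_\omega$ is a maximum of finitely many affine functions whose gradients lie in a finite rational set independent of $\omega$. Let $D$ be a common denominator for that set. This proves (a) and (b).

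\emph{The mean.}
Let $\chi$ be the piecewise affine function on the Freudenthal triangulation of $\Z^J$ that equals one at the origin and zero at the other grid points. It is a compactly supported probability density. Averaging over $\xi$ and then over $y$ gives, for $z\in U$,
\[
\E F_\omega(z)=\int F(z-hw)\chi(w)\,dw.
\]
The right-hand side is smooth and converges to $F$ in $C^2(U)$ as $h\downarrow0$. Its composition with $L$ is the function $\widetilde G$ required in (c).
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

Item 2 clearly implies item 1, and item 1 implies item 3 by Appendix~\ref{app:necessity}. Assume item 3, take $B$ as in Lemma~\ref{lem:linear}, and fix a compact box $K\subset P$.

Convolve $G$ and $B$ with the same nonnegative mollifier of small support. The resulting functions $\bar G$ and $\bar B$ are smooth on an open box containing $K$, and they satisfy \eqref{eq:law} and \eqref{eq:linear} pointwise there. For $\eta>0$, let $\widehat G=\bar G+\eta Q_n$. Its cross-price effects are $\widehat s_{ik}=\bar s_{ik}+\eta>0$. Since $e^\theta(1-\theta)\leq1$,
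\[
\sum_{k\neq i}e^{\theta_k}\bigl((1-\theta_k)\widehat s_{ik}+\bar B_{ik}\bigr)
\leq\bar G_{ii}+(n-1)\eta<\widehat G_{ii}.
\]
Taking $\theta_k=\bar B_{ik}/\widehat s_{ik}$ at each point shows that $(\widehat G,\bar B)$ is strict on $K$.

The function $\widehat G$ can be made uniformly close to $G$ on $K$. By parts (a) and (b) of Proposition~\ref{prop:interpolation}, so can a function $g/D$ with $g$ an integral discrete substitutes function. Exhausting $P$ by compact boxes proves item 2.\qed

\subsection{Aggregation}

\begin{proof}[Proof of Theorem~\ref{thm:aggregation}]
\emph{Item 1.} Expectation preserves convexity and submodularity. Draw agents independently from the population. Their empirical means are discrete substitutes functions. By the strong law of large numbers, these means converge almost surely to the mean welfare on a countable dense subset of $P$, and hence locally uniformly. Theorem~\ref{thm:main} applies.

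\emph{Item 2.} The hypotheses give a pair $(G,B)$ that is strict on $K$. Fix an integer $\Lambda>\max_K\lVert\nabla G\rVert_\infty$. Choose $\varepsilon>0$ such that, whenever $G'$ is smooth near $K$ and $\lVert G'-G\rVert_{C^2(K)}\leq\varepsilon$, the pair $(G',B)$ is strict on $K$ and $\max_K\lVert\nabla G'\rVert_\infty<\Lambda$.

Set $G^0=G$. Given $G^m$, apply Proposition~\ref{prop:interpolation} to $(G^m,B)$ with tolerance $2^{-m-1}\varepsilon$. It yields a population $(g^m_\omega)$, a denominator $D_m$, and a smooth function $\widetilde G^m$. Put
\[
G^{m+1}=2G^m-\widetilde G^m.
\]
Then $\lVert G^{m+1}-G^m\rVert_{C^2(K)}\leq2^{-m-1}\varepsilon$. Every $G^m$ is therefore within $\varepsilon$ of $G$, and the recursion can be continued. On $K$,
\[
G=2^{-m}G^m+\sum_{t<m}2^{-t-1}\widetilde G^t
\quad\text{for every }m,
\qquad\text{so}\qquad
G=\sum_{m\geq0}2^{-m-1}\,\E g^m_\omega.
\]

Form a population as follows. With probability $2^{-m-1}/D_m$, an agent is drawn from the integral population $(D_mg^m_\omega)$. With the remaining probability, the agent has the menu $\{0\}$ and zero cost. By Proposition~\ref{prop:interpolation}(b), the numbers $g^m_\omega(p)$ are bounded uniformly in $(m,\omega)$ for each $p$, so the integrability requirement holds. This population is integral, and its mean welfare equals $G$ on $K$.

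\emph{Item 3.} By Theorem~\ref{thm:main}, the functions with a conservative rate system form a closed set. By item 1, this set contains every mean welfare function. Conversely, each function $g^m/D_m$ in item 2 of Theorem~\ref{thm:main} is the mean welfare of an integral population, in which a fraction $1/D_m$ of the agents have profit $g^m$ and the others have profit zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:welfare}]
Regard $G^\circ$ as a function on $\R^n$, and let $K$ be a compact box containing $(p^\circ,0)$ in its interior. Define
\[
W(p)=\min_{u\in K}\Bigl\{G^\circ(u)+3\sum_i(p_i-u_i)^+\Bigr\}.
\]
As for \eqref{eq:extension}, the function $W$ is finite, convex, and submodular. Its conjugate equals $\max_{u\in K}\{u^\top q-G^\circ(u)\}$ for $q\in[0,3]^n$ and $+\infty$ otherwise. Thus $W$ is a welfare function. All subgradients of $G^\circ$ lie in $[0,3]^n$, so $W=G^\circ$ on $K$. Hence $W$ is not discretizable on $\R^n$.

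Enumerate a countable dense subset of $\R^n$. If the corollary failed for $W$, then for every $m$ some mean welfare function would be within $1/m$ of $W$ at the first $m$ points. These convex functions would converge to $W$ locally uniformly. Each of them is discretizable by Theorems~\ref{thm:aggregation} and~\ref{thm:main}, so $W$ would be discretizable, a contradiction.
\end{proof}

\end{document}
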